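\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\osc}{\operatorname{osc}}
\title{\bf Ground states of the subquadratic Chandrasekhar-Hamilton-Jacobi and Chipot-Weissler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We describe the solutions of $-\Delta u+M|\nabla u|^q=e^u$, $1<q<2$, which tend to $-\infty$ at infinity, assuming neither symmetry nor a rate. Their rescaled superlevel sets converge to a convex body circumscribed about a fixed ball, and every such body is produced by an entire solution. The entire solutions whose level sets stay at bounded distance from spheres have a trace at infinity, and they are radial exactly when this trace is affine. Those lying below a suitable radial solution are in one-to-one correspondence with the nonnegative functions of $L^\infty(S^{N-1})$. The same results hold for the slowly decaying solutions of $-\Delta u+M|\nabla u|^q=u^p$. In particular this equation has an infinite-dimensional family of non-radial ground states for all $N\geq2$, $p>1$ and $1<q<\frac{2p}{p+1}$.}

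\tableofcontents

\section{Introduction}

This article deals with the behaviour at infinity, the global existence and the symmetry of solutions of
\begin{equation}\label{eq}
-\Delta u+M|\nabla u|^q=g(u)
\end{equation}
in $\R^N$ or in an exterior domain, where $N\geq 2$ and $M>0$. Two cases are treated together:\smallskip

\noindent (E) the {\it Chandrasekhar-Hamilton-Jacobi equation}: $g(u)=e^u$ and $1<q<2$;

\noindent (P) the {\it Chipot-Weissler equation}: $g(u)=u^p$ with $u>0$, $p>1$ and $1<q<\frac{2p}{p+1}$.\smallskip

\noindent Solutions are of class $C^2$. A solution is {\it decaying} if $g(u(x))\to0$ when $|x|\to\infty$, and a {\it ground state} is a decaying solution in $\R^N$. In both cases slow decay is governed by the {\it eikonal equation} $M|\nabla u|^q=g(u)$. It becomes $|\nabla v|=1$ in the variable
\begin{equation}\label{v}
v=\int_u^\infty\Big(\frac{M}{g(s)}\Big)^{\frac1q}ds=
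\begin{cases}qM^{\frac1q}e^{-\frac uq}&\text{in case (E)},\\
\gamma M^{\frac1q}u^{-\frac1\gamma},\quad\gamma=\frac q{p-q},&\text{in case (P)}.\end{cases}
\end{equation}
Throughout, $u$ and $v$ are linked by \eqref{v}, and we use the same terminology for both. Thus decay means $v\to\infty$. We address three questions:\\
- Which behaviours at infinity are possible?\\
- Which of them are attained by ground states?\\
- Must a ground state be radial, and if not, what data determine it?\smallskip

In case (E), Bidaut-V\'eron and V\'eron \cite{BV3} proved for $N\geq3$ that every {\it radial} solution in an exterior domain satisfies $r^qe^{u(r)}\to Mq^q$, that is $v\sim r$. The equation of case (P) was introduced in \cite{CW}. Its radial ground states were investigated by Serrin and Zou \cite{SZ}; see \cite{So} for a survey. For non-radial decaying solutions, the closest results known to us are the bound $v\geq c|x|$ and the associated gradient bound, stated in \cite{BV2} for (E) and in \cite{BV1} for (P). We do not use them. We know of no earlier non-radial ground state in either case.

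For a nonempty closed set $K\subset S^{N-1}$ let $h_K(x)=\max_{e\in K}x\cdot e$. We call $K$ {\it admissible} if it lies in no closed hemisphere, that is if $h_K>0$ on $S^{N-1}$.

\begin{theorem}\label{A}
Let $u$ be a decaying solution of \eqref{eq} in an exterior domain. Then\smallskip

\noindent (1) either there exists a unique admissible set $K$ such that
\begin{equation}\label{shape}
v(x)=h_K(x)+o(|x|)\quad\text{as }|x|\to\infty,
\end{equation}
(2) or we are in case {\rm (P)} and $|x|^\gamma u(x)\to0$ as $|x|\to\infty$.
\end{theorem}

In the first situation we say that $u$ is {\it of eikonal type}. In case (E) this covers every decaying solution, and \eqref{shape} reads
$$\lim_{r\to\infty}r^qe^{u(r\theta)}=Mq^q\,h_K(\theta)^{-q}\quad\text{uniformly on }S^{N-1}.$$
Geometrically, $t^{-1}\{v\leq t\}$ converges to $\{h_K\leq1\}$, a convex body cut out by hyperplanes tangent to the unit ball. Unless $K=S^{N-1}$, the profile $h_K$ is not $C^1$ on the sphere, so it does not appear among the classical separable solutions of the eikonal equation. Nevertheless every profile occurs.

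\begin{theorem}\label{B}
For every admissible set $K$ and every $L>0$ there exists a ground state of \eqref{eq} which satisfies \eqref{shape} and $v\geq L$.
\end{theorem}

Even the round profile is far from forcing symmetry. Let $\osc_rv$ be the oscillation of $v$ on $\{|x|=r\}$. We denote by $\CB$ the class of solutions of eikonal type for which $\osc_rv$ stays bounded as $r\to\infty$. The next result is a nonlinear counterpart of the Fatou-Poisson representation of bounded harmonic functions in a ball. In it $L_0$ is a constant depending only on the equation. For every $L\geq L_0$ there is a radial ground state $V$ with $V(0)=L$ (Lemma \ref{radial}).

\begin{theorem}\label{C}
Let $V$ be a radial ground state, written in the variable \eqref{v}, with $V(0)\geq L_0$.\smallskip

\noindent (1) If $v\in\CB$, then $v-V$ is bounded near infinity, and there exists $f\in L^\infty(S^{N-1})$, called the trace of $v$ at infinity, such that
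$$\lim_{r\to\infty}\big(v(r\,\cdot)-V(r)\big)=f\quad\text{in }L^2(S^{N-1}).$$
The convergence is uniform if $f$ is continuous.\smallskip

\noindent (2) The trace is an order isomorphism from the set of ground states $v\in\CB$ with $v\geq V$ onto the set of nonnegative functions of $L^\infty(S^{N-1})$.
\end{theorem}

We can also decide which ground states of eikonal type are radial, whatever their size.

\begin{theorem}\label{D}
A ground state of eikonal type is radial with respect to $0$ if and only if $\osc_rv\to0$ as $r\to\infty$. It is radial with respect to some point if and only if it belongs to $\CB$ and its trace is the restriction of an affine function.
\end{theorem}

By Theorem \ref{C} the first condition cannot be relaxed to $\limsup\osc_rv\leq\epsilon$, however small $\epsilon>0$ is. Our last result needs no decay assumption.

\begin{theorem}\label{E}
In case {\rm (E)} there exists $u_0=u_0(N,q,M)\in\R$ such that $e^{-u}$ is convex for every solution $u\leq u_0$ of \eqref{eq} in $\R^N$.
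\end{theorem}

The condition $q<2$ cannot be dropped in Theorems \ref{A}, \ref{B} and \ref{C}. For $g(u)=e^u$, $q=2$ and $M=1$, the function $w=e^{-u}>0$ solves $\Delta w=1$. For an entire solution it is therefore a quadratic polynomial, and the ground states form a finite-dimensional family with ellipsoidal level sets.

The main point in the proof of Theorem \ref{A} is Proposition \ref{slope}, which bounds each directional derivative of $v$ by the lower growth rate of $v$ in that direction. It gives both the uniqueness and the positivity of the limit. Positivity cannot be read from the limit equation, of which $|x_1|$ and $1+|x|$ are viscosity solutions. Theorem \ref{C} reflects the fact that the angular diffusion felt along an outgoing ray is integrable.

Theorem \ref{B} is inspired by the travelling graphs of Monneau, Roquejoffre and Roussier-Michon \cite{MRR} for the forced mean curvature flow. We take from their work the idea of pairing a supremum of planar solutions with the logarithm of a sum of exponentials. In our problem the viscosity is unbounded and depends on the solution. Theorem \ref{E} adapts Caffarelli's convexity theorem for global solutions of the obstacle problem \cite{Ca}.

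A parametrisation of the ground states outside $\CB$ remains an open problem, and we do not analyse the fast decaying solutions of Theorem \ref{A}-(2).

\section{Estimates}

\subsection{The equation in the eikonal variable}

Set $b=1$ in case (E), $b=\frac p{p-q}$ in case (P), and $\sigma=b(q-1)$. The assumptions on $q$ give $0<\sigma<1$. We fix
$$0<\delta<\tfrac12\min\{\sigma,1-\sigma\}.$$
By \eqref{v}, $-\frac{du}{dv}=(g(u)/M)^{1/q}=c_0v^{-b}$ for some $c_0>0$. Hence $-\Delta u+M|\nabla u|^q-g(u)=g(u)\CF[v]$, and \eqref{eq} is equivalent to
\begin{equation}\label{F}
\CF[v]:=a(v)\Delta v-d(v)|\nabla v|^2+|\nabla v|^q-1=0,\qquad v>0,
\end{equation}
where
$$a(v)=\kappa v^\sigma,\qquad d(v)=b\kappa v^{\sigma-1},\qquad\kappa=c_0^{1-q}/M.$$
We call $v$ a supersolution if $\CF[v]\leq0$. We write $r=|x|$ and $\hat x=x/r$. The letters $c,C$ denote positive constants which may change from line to line.

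\subsection{Gradient estimates}

The first lemma uses the Bernstein and Keller-Osserman methods, as in \cite{BV1,BV3}.

\begin{lemma}\label{bern}
There exist $L_0$ and $C$, depending only on the equation, such that any solution $v\geq L_0$ of \eqref{F} in $B_\rho(x_0)$ satisfies
$$|\nabla v(x_0)|\leq2+C\Big(\frac{v(x_0)^\sigma}{\rho}\Big)^{\frac1{q-1}}.$$
\end{lemma}

\begin{proof}
By Schauder theory solutions are $C^3$. Shrinking $\rho$ slightly, we assume this holds up to the boundary. Set $z=|\nabla u|^2$ and $k(u)=(g(u)/M)^{2/q}=c_0^2v^{-2b}$, so that $z=k|\nabla v|^2$. The derivatives with respect to $u$ satisfy
$$k'>0,\qquad k''=2b(b+1)v^{-2},\qquad g'=qb\kappa^{-1}v^{-1-\sigma}.$$
Let $X=z-4k(u)$ and $\CM=\Delta-Mqz^{\frac q2-1}\nabla u\cdot\nabla$. Where $X>0$ we have $\Delta u\geq\frac M2z^{q/2}$ and $z^{q-1}\geq cv^{-2\sigma}$. There Bochner's formula gives
\begin{align*}
\CM X&=2|D^2u|^2-(2g'+4k'')z+4k'\big(M(q-1)z^{\frac q2}+g\big)\\
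&\geq\frac{M^2}{2N}z^q-Cv^{-1-\sigma}z\geq\frac{M^2}{4N}z^q,
\end{align*}
provided $L_0$ is large, because $2\sigma<1+\sigma$.

Let $\zeta=A\rho^\alpha(\rho^2-|x-x_0|^2)^{-\alpha}$ with $\alpha=\frac2{q-1}$ and $A\geq1$. Then $\Delta\zeta\leq CA^{1-q}\zeta^q$ and $|\nabla\zeta|\leq CA^{\frac{1-q}2}\zeta^{\frac{q+1}2}$. At a positive maximum of $X-\zeta$ we would have $z>\zeta$, hence $\CM X\leq\CM\zeta\leq CA^{\frac{1-q}2}z^q$. This is impossible for $A$ large. Thus $X(x_0)\leq A\rho^{-\alpha}$, and we divide by $k$.
\end{proof}

We enlarge $L_0$ once and for all so that
\begin{equation}\label{L0}
L_0^{\sigma-1}\leq\tfrac16,\qquad4d(L_0)\leq1,\qquad(1-\sigma)L_0^{1-\sigma}>8\kappa(b+1).
\end{equation}

\begin{lemma}\label{lip}
(i) Let $v$ be a decaying solution in an exterior domain. Then either we are in case {\rm (P)} and $v/|x|\to\infty$, or
\begin{equation}\label{bounds}
v\leq C|x|,\qquad|\nabla v|\leq3,\qquad|D^2v|\leq Cv^{-\sigma}\qquad\text{for $|x|$ large}.
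\end{equation}
(ii) If $v\geq L_0$ is a solution in $\R^N$, then $|\nabla v|\leq2$ and $|D^2v|\leq Cv^{-\sigma}$ in $\R^N$.
\end{lemma}

\begin{proof}
In (i), Lemma \ref{bern} gives $|\nabla v|\leq2+C(v^\sigma/|x|)^{1/(q-1)}$ for $|x|$ large. In case (E) this reads $|\nabla v|\leq2+Cv|x|^{-1/(q-1)}$. Since $\frac1{q-1}>1$, Gronwall's lemma on rays yields $v\leq C|x|$.

So in both cases we may assume that $v(x_0)\leq A|x_0|$ for a fixed $A$ and some arbitrarily large $|x_0|$. For $|x|$ large, $v(x)\leq(A+10)|x|$ implies $|\nabla v(x)|\leq3$. A continuity argument, first on the half great circles issued from $x_0$ and then on rays, gives $v\leq(A+3\pi)|x|$ and $|\nabla v|\leq3$ for $|x|\geq|x_0|$. In (ii) we let $\rho\to\infty$ in Lemma \ref{bern}.

To bound $D^2v$ at a point $x$, set $\ell=v(x)^\sigma$, $\tau=v(x)^{\sigma-1}\leq\frac16$ and $\hat v(y)=\ell^{-1}(v(x+\ell y)-v(x))$. In $B_1$ we have $|\hat v|,|\nabla\hat v|\leq3$ and
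\begin{equation}\label{resc}
\Delta\hat v=\frac{1-|\nabla\hat v|^q}{\kappa(1+\tau\hat v)^\sigma}+\frac{b\tau|\nabla\hat v|^2}{1+\tau\hat v}.
\end{equation}
Interior estimates bound $\hat v$ in $C^{1,1/2}(B_{3/4})$, then in $C^{2,1/2}(B_{1/2})$. Hence $\ell|D^2v(x)|\leq C$.
\end{proof}

\subsection{Radial solutions and barriers}

We shall use the following fact. If $\frac12\leq y(r)\leq3$, $cr^\sigma\leq A(r)\leq Cr^\sigma$ and $\epsilon>0$, then, as $r\to\infty$,
\begin{equation}\label{ode}
A(r)y'+y^q-1=O(r^{-\epsilon})\quad\Longrightarrow\quad y=1+O(r^{-\epsilon}).
\end{equation}
Indeed $(y-1)'+m(r)(y-1)=O(r^{-\sigma-\epsilon})$ with $m\geq cr^{-\sigma}$. Since $\sigma<1$, the functions $\pm Cr^{-\epsilon}$ are barriers for $r$ large.

\begin{lemma}\label{radial}
Let $n\geq1$ and $L\geq L_0$. The regular radial solution $V$ of \eqref{F} in dimension $n$ with $V(0)=L$ is global. It satisfies $0<V'<2$ on $(0,\infty)$, and $V'=1+O(r^{\sigma-1})$, $\Delta V=O(r^{-1})$ as $r\to\infty$.
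\end{lemma}

\begin{proof}
Local existence and uniqueness are standard. We have $V''>0$ wherever $V'=0$, and by \eqref{L0}, $V''<0$ wherever $V'=2$. Hence $0<V'<2$ and $V$ is global. For $r$ large, $V'\leq\frac12$ implies $a(V)V''\geq\frac14$, thus $V''\geq cr^{-\sigma}$. Therefore $V'>\frac12$ eventually. Then $a(V)V''+(V')^q-1=O(r^{\sigma-1})$ and \eqref{ode} applies. The bound on $\Delta V$ follows from \eqref{F}.
\end{proof}

\begin{lemma}\label{perron}
Let $0<\underline v\leq\overline v$ in $\R^N$, where $\underline v$ is locally the maximum of finitely many solutions and $\overline v\in C^{1,1}_{loc}$ is a supersolution. If $\varphi_R$ is smooth on $\partial B_R$ and $\underline v\leq\varphi_R\leq\overline v$, there is a solution $v_R\in C^2(B_R)\cap C(\overline B_R)$ with boundary value $\varphi_R$ and $\underline v\leq v_R\leq\overline v$. Along a sequence $R\to\infty$, $v_R$ converges in $C^2_{loc}$ to a solution in $\R^N$.
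\end{lemma}

\begin{proof}
We use the theorem of Boccardo, Murat and Puel \cite{BMP}: if $|F(x,s,\xi)|\leq C(|s|)(1+|\xi|^2)$ with $F$ a Carath\'eodory function, and if the homogeneous Dirichlet problem for $-\Delta u+F(x,u,\nabla u)=0$ in a bounded domain has an ordered pair of Lipschitz weak sub- and supersolutions, then it has a solution in $H^1_0$ between them. In the variable $u$ our barriers form such a pair, by Kato's inequality, once the harmonic extension of the boundary value is subtracted. Bounded weak solutions are continuous up to the boundary and satisfy interior $C^{1,\alpha}$ estimates in terms of their sup norm \cite[Chapter 4]{LU}. Schauder estimates and a diagonal process complete the proof.
\end{proof}

\section{Asymptotic behaviour in an exterior domain}

In this section $v$ is a decaying solution satisfying \eqref{bounds}. We modify it in a ball so that it is positive and Lipschitz in $\R^N$, and we set $v_\lambda(x)=\lambda^{-1}v(\lambda x)$. This family is relatively compact in $C_{loc}(\R^N)$ as $\lambda\to\infty$.

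\subsection{The limit equation}

The following is a variant of \cite[Proposition 2.1]{MRR} in which the equation holds only on the positivity set.

\begin{lemma}\label{limit}
Let $W=\lim v_{\lambda_n}$ with $\lambda_n\to\infty$. Then $W$ is nonnegative, convex and $1$-Lipschitz, and $W(0)=0$. If $W(x)>0$, there exists $e\in S^{N-1}$ such that
\begin{equation}\label{supp}
W(y)\geq W(x)+e\cdot(y-x)\quad\text{for all }y\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
On any compact subset of $\{W>0\}$ we have, for $\lambda=\lambda_n$ large,
$$\lambda^{\sigma-1}\big(a(v_\lambda)\Delta v_\lambda-d(v_\lambda)|\nabla v_\lambda|^2\big)=1-|\nabla v_\lambda|^q.$$
Hence $W$ is a viscosity solution of $1-|\nabla W|=0$ in $\{W>0\}$: in this set $|\nabla\varphi|\leq1$ at the local minima of $W-\varphi$, and $|\nabla\varphi|\geq1$ at its local maxima, for any $\varphi\in C^1$. The first property gives $|\nabla W|\leq1$ a.e. in $\{W>0\}$. As $\nabla W=0$ a.e. in $\{W=0\}$, $W$ is $1$-Lipschitz.

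Let $W(x)>0$, $0<\theta<1$ and $\eta>0$. The maximum of $W(y)-\theta(|y-x|^2+\eta^2)^{1/2}$ on $\overline B_\rho(x)$ is attained at a point where $W\geq W(x)>0$. By the second property this point is on the boundary. Letting $\eta\to0$ and $\theta\to1$, we find a unit vector $e_\rho$ with $W(x+\rho e_\rho)\geq W(x)+\rho$. Therefore
$$W(y)\geq W(x)+\rho-|x+\rho e_\rho-y|,$$
and \eqref{supp} follows when $\rho\to\infty$ along a sequence on which $e_\rho$ converges. At its zeros $W$ is supported by the zero function. Thus $W$ is convex.
\end{proof}

\subsection{The linearised equation}

Differentiating \eqref{F} in a direction $\nu$ gives $(\CL+\mu)\partial_\nu v=0$, where
$$\CL=a(v)\Delta+\big(q|\nabla v|^{q-2}\nabla v-2d(v)\nabla v\big)\cdot\nabla,\qquad\mu=a'(v)\Delta v-d'(v)|\nabla v|^2.$$
The drift is continuous and bounded, and
\begin{equation}\label{mu}
|\mu|\leq C\big(v^{\sigma-1}|D^2v|+v^{\sigma-2}\big)\leq Cv^{-1}.
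\end{equation}
A potential of size $v^{-1}$ is not integrable along rays. We absorb it by inserting $|\nabla v|^2$ in the barrier.

\begin{lemma}\label{barriers}
Let $\Phi=1+v^{-\delta}(10-|\nabla v|^2)$ and $\Psi=v^{-k}|x|^{-2}$. There exist $k>0$ and $R_1$ such that, for $|x|\geq R_1$, we have $v\geq1$, $1\leq\Phi\leq2$ and
$$(\CL+\mu)\Phi\leq-\tfrac\delta8v^{-1-\delta},\qquad a(v)|\nabla\Phi|\leq Cv^{-\delta},\qquad(\CL+\mu)\Psi\leq0.$$
\end{lemma}

\begin{proof}
For $|x|$ large,
$$\CL v=1+(q-1)|\nabla v|^q-d(v)|\nabla v|^2\geq\tfrac12,\qquad\CL|\nabla v|^2=2a(v)|D^2v|^2-2\mu|\nabla v|^2.$$
In particular $\CL v^{-\delta}\leq-\frac\delta2v^{-1-\delta}+Cv^{\sigma-2-\delta}\leq-\frac\delta4v^{-1-\delta}$. By \eqref{mu} and Young's inequality,
\begin{align*}
(\CL+\mu)\Phi&\leq-\tfrac\delta4v^{-1-\delta}-2\kappa v^{\sigma-\delta}|D^2v|^2+C\big(v^{\sigma-1}|D^2v|+v^{\sigma-2}\big)\\
&\leq-\tfrac\delta4v^{-1-\delta}+Cv^{\sigma-2+\delta}.
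\end{align*}
The first inequality follows since $2\delta<1-\sigma$. The second follows from \eqref{bounds}. Finally, using $|x|^{-1}\leq Cv^{-1}$,
$$\Psi^{-1}(\CL+\mu)\Psi\leq\big(C-\tfrac k2\big)v^{-1}+C_kv^{\sigma-2},$$
with $C$ independent of $k$. We choose $k>2C$, then $R_1$ large.
\end{proof}

\begin{proposition}\label{slope}
For $\nu\in S^{N-1}$ let $\underline h(\nu)=\liminf_{t\to\infty}t^{-1}v(t\nu)$. There exists $A>0$ such that
\begin{equation}\label{key}
\partial_\nu v\leq\underline h(\nu)\Phi+A\Psi\quad\text{for }|x|\geq R_1.
\end{equation}
\end{proposition}

\begin{proof}
Write $\underline h=\underline h(\nu)\geq0$. Choose $A$ with $A\Psi\geq3$ on $\partial B_{R_1}$ and set
$$\phi=\frac{\partial_\nu v-A\Psi}{\Phi},\qquad\widetilde\CL=\CL+2a(v)\frac{\nabla\Phi}\Phi\cdot\nabla.$$
Then $\phi\leq3$, $\phi\leq0$ on $\partial B_{R_1}$, and the drift of $\widetilde\CL$ is bounded by a constant $C_1$. By Lemma \ref{barriers},
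\begin{equation}\label{strict}
\widetilde\CL\phi\geq\tfrac\delta{16}v^{-1-\delta}\phi\quad\text{where }\phi>0.
\end{equation}
Suppose that $\phi(x_0)\geq\underline h+5\epsilon$ for some $x_0$ and some $\epsilon\in(0,1)$.\smallskip

\noindent{\it Step 1: Choice of a test function.} By strict convexity there is $c_\epsilon>0$ such that
\begin{equation}\label{breg}
|\zeta|^q-|\xi|^q-q|\xi|^{q-2}\xi\cdot(\zeta-\xi)\geq c_\epsilon\quad\text{if }|\xi|,|\zeta|\leq3\text{ and }|\xi-\zeta|\geq\epsilon.
\end{equation}
Fix $\Lambda\geq1$ with $\Lambda c_\epsilon>6C_1/\epsilon$, and let $\eta=\epsilon/(4\Lambda)$. Take $\lambda_n\to\infty$ such that $v_{\lambda_n}\to W$ and $W(\nu)=\underline h$. By Lemma \ref{limit}, mollification gives a smooth, nonnegative, convex, $1$-Lipschitz function $W_\eta$ with $|W_\eta-W|\leq\eta$. For $|y|\leq\epsilon$,
\begin{equation}\label{Weta}
\partial_\nu W_\eta(y)\leq W_\eta(y+\nu)-W_\eta(y)\leq\underline h+2\epsilon.
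\end{equation}
Put $w_n(x)=\lambda_nW_\eta(x/\lambda_n)$ and
$$Z_n=\phi+\frac\Lambda{\lambda_n}(v-w_n)-\frac{3|x|^2}{\epsilon^2\lambda_n^2}\quad\text{on }\{R_1\leq|x|\leq\epsilon\lambda_n\}.$$
For $n$ large the middle term is at most $\epsilon/2$ in absolute value. Thus $Z_n\leq\epsilon/2$ on the boundary, while $Z_n(x_0)\geq\underline h+4\epsilon$. So $Z_n$ has an interior maximum point $x_n$, and
$$\partial_\nu v(x_n)\geq\phi(x_n)\geq\underline h+3\epsilon.$$
By \eqref{Weta}, the vectors $\xi=\nabla v(x_n)$ and $\zeta=\nabla w_n(x_n)$ satisfy $|\xi-\zeta|\geq\epsilon$.\smallskip

\noindent{\it Step 2: End of the proof.} On the annulus $a(v)\leq C\lambda_n^\sigma$, so $a(v)\Delta w_n\to0$. Using \eqref{F}, $|\zeta|\leq1$ and \eqref{breg}, we get at $x_n$
$$\widetilde\CL(v-w_n)\geq1-|\xi|^q+q|\xi|^{q-2}\xi\cdot(\xi-\zeta)-Cv^{-\delta}-o(1)\geq c_\epsilon-Cv^{-\delta}-o(1).$$
With \eqref{strict}, the inequality $\lambda_n\widetilde\CL Z_n(x_n)\leq0$ yields
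$$\frac{3\delta\epsilon}{16}\lambda_nv(x_n)^{-1-\delta}+\Lambda\big(c_\epsilon-Cv(x_n)^{-\delta}\big)\leq\frac{6C_1}\epsilon+o(1).$$
The first term must stay bounded, so $v(x_n)\to\infty$. In the limit $\Lambda c_\epsilon\leq6C_1/\epsilon$, a contradiction. Hence $\phi\leq\underline h$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Lemma \ref{lip} we may assume \eqref{bounds}. By \eqref{key},
$$\frac d{dt}v(t\nu)\leq\underline h(\nu)\Phi(t\nu)+At^{-2}\quad\text{for }t\geq R_1.$$
Since $v\to\infty$, this forces $\underline h(\nu)>0$. Since $\Phi\to1$, it also gives $\limsup t^{-1}v(t\nu)\leq\underline h(\nu)$. So the whole family $v_\lambda$ converges, locally uniformly, to a $1$-homogeneous function $h$ which is positive outside $0$.

Let $K$ be the closed set of unit vectors $e$ such that $e\cdot y\leq h(y)$ for all $y$. For $x\neq0$ take $e$ as in \eqref{supp} with $W=h$. By homogeneity $e\in K$ and $h(x)=e\cdot x$. Thus $h=h_K$ and $K$ is admissible. Uniqueness holds because any closed set $K$ equals $\{e\in S^{N-1}:h_K(e)=1\}$.\qed

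\section{Existence of ground states with a prescribed profile}

In this section we prove Theorem \ref{B}. Let $V_1$ be the solution of Lemma \ref{radial} with $n=1$ and $V_1(0)=L_0$. For any positive function $z$,
$$\CF[V_1(z)]=a(V_1)V_1'\Delta z-(V_1')^q(1-|\nabla z|^q)-\big(1-(V_1')^q\big)(1-|\nabla z|^2).$$
Now $V_1'\to1$ and $1-t^q\geq\frac12(1-t^2)$ on $[0,1]$. Hence, if $z$ is large and $|\nabla z|\leq1$,
\begin{equation}\label{Fz}
\CF[V_1(z)]\leq Cz^\sigma(\Delta z)_+-\tfrac13(1-|\nabla z|^2).
\end{equation}

\noindent{\it Step 1: The subsolution.} Let $(e_j)_{j\geq1}$ be a finite or infinite sequence of distinct points of $K$, dense in $K$. As $K$ is admissible, there is $m\geq2$ such that $\max_{j\leq m}x\cdot e_j\geq c|x|$. Put $\theta_j=\min_{i<k\leq j}|e_i-e_k|$. Set $t_j=0$ for $j\leq m$, and for $j>m$ choose
$$t_j\geq t_{j-1}+1\quad\text{with}\quad\ln t_j\geq j+\theta_j^{-2}.$$
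Let $\ell_j(x)=x\cdot e_j-t_j$ and $\ell=\max_j\ell_j$. This maximum is locally finite. Moreover $\ell\geq c|x|$, and $\ell=h_K+o(|x|)$ by density. We take $\underline v=V_1(T+\ell)$, which is locally the maximum of finitely many solutions. The parameter $T$ will be large, and the constants below do not depend on it.\smallskip

\noindent{\it Step 2: Smoothing at a variable scale.} Let $\alpha=\frac{1+\sigma}2$, $\rho=(T^2+|x|^2)^{1/2}$, $\varepsilon=\rho^\alpha$, and define the smooth functions
$$S=\varepsilon\ln\sum_je^{\ell_j/\varepsilon},\qquad s_j=\frac{S-\ell_j}\varepsilon\geq0,\qquad\pi_j=e^{-s_j}.$$
Then $\sum\pi_j=1$. We set
$$\bar e=\sum\pi_je_j,\qquad\bar s=\sum\pi_js_j,\qquad J=\sum\pi_j(s_j+s_j^2),$$
$$D=1-|\bar e|^2=\tfrac12\sum_{j,k}\pi_j\pi_k|e_j-e_k|^2.$$
Differentiating $\sum e^{-s_j}=1$ once and twice gives
\begin{equation}\label{DS}
\nabla S=\bar e+\bar s\nabla\varepsilon,\qquad\varepsilon\Delta S=\sum\pi_j\big|e_j-\bar e+(s_j-\bar s)\nabla\varepsilon\big|^2+\bar s\,\varepsilon\Delta\varepsilon.
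\end{equation}
We claim that, for $T$ large,
\begin{equation}\label{J}
0\leq S-\ell\leq C\rho^\alpha\ln\rho\quad\text{and}\quad J\leq C(\ln\rho)^4D+C\rho^{-4}.
\end{equation}
Fix $x$ and let $n\geq m$ be the largest index with $t_n\leq4\rho$. Then $n+\theta_n^{-2}\leq C\ln\rho$. For $j>n$ we have $\ell_j\leq-t_j/2$, thus $s_j\geq t_j/(2\varepsilon)$ and
$$\sum_{j>n}\pi_j(1+s_j+s_j^2)\leq C\sum_{j>n}e^{-t_j/(4\varepsilon)}\leq C\varepsilon e^{-\rho/\varepsilon}\leq C\rho^{-4}.$$
Let $i$ be such that $\ell_i(x)=\ell(x)$. Then $i\leq n$, and $\pi_i$ is the largest weight, so $\pi_i\geq\frac1{2n}$. This gives the first inequality, since $S-\ell=\varepsilon s_i$. From the second expression of $D$,
$$\sum_{j\leq n,\,j\neq i}\pi_j\leq\frac D{\pi_i\theta_n^2}\leq C(\ln\rho)^2D.$$
The term of index $i$ in $J$ is at most $C(1-\pi_i)\leq C(\ln\rho)^2D+C\rho^{-4}$. Any other term of index $j\leq n$ is at most $C(\ln\rho)^2\pi_j$ if $s_j\leq6\ln\rho$, and at most $C\rho^{-5}$ otherwise. Summing, we obtain \eqref{J}.\smallskip

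\noindent{\it Step 3: The supersolution.} We have $|\nabla\varepsilon|+\varepsilon|\Delta\varepsilon|\leq C\rho^{\alpha-1}$. For $T$ large, \eqref{J} therefore gives $(|\nabla\varepsilon|+\varepsilon|\Delta\varepsilon|)J\leq\frac16D+\rho^{-4}$. By \eqref{DS},
$$1-|\nabla S|^2\geq\tfrac12D-3\rho^{-4},\qquad\varepsilon\Delta S\leq3D+2\rho^{-4}.$$
Let $z=T+S+(T+S)^{-1}$. Since $c\rho\leq T+S\leq C\rho$, we get for $T$ large
$$1-|\nabla z|^2\geq c(D+\rho^{-2}),\qquad\Delta z\leq3\rho^{-\alpha}D+C\rho^{-3}.$$
By \eqref{Fz}, the function $\overline v=V_1(z)\geq\underline v$ satisfies
$$\CF[\overline v]\leq C\rho^{\sigma-\alpha}D+C\rho^{\sigma-3}-c(D+\rho^{-2})<0\quad\text{in }\R^N$$
for all large $T$. Lemma \ref{perron} provides an entire solution with $\underline v\leq v\leq\overline v$. By \eqref{J}, both barriers are $h_K+o(|x|)$. Finally $v\geq V_1(T)$, which is as large as we wish.\qed

\section{The trace at infinity}

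We fix $V$ as in Theorem \ref{C}, so that Lemma \ref{radial} applies to it, and we write \eqref{F} as
$$\Delta v+G(v,\nabla v)=0,\qquad G(s,\xi)=\frac{|\xi|^q-1}{a(s)}-\frac{b|\xi|^2}s.$$
We set $\delta_0=\min\{\frac\sigma2,1-\sigma\}>\delta$ and $\omega=1+r^{-\delta}$.

\subsection{Solutions with bounded oscillation}

\begin{lemma}\label{bdd}
If $v\in\CB$, then $\nabla v=\hat x+O(r^{-\delta_0})$ and $v-V$ is bounded near infinity.
\end{lemma}

\begin{proof}
{\it Step 1: The gradient.} The function $h_K$ must be constant on $S^{N-1}$, so $v\sim r$. Let $\bar v$ be the spherical mean of $v$. Then $v-\bar v$ is bounded, and $|\Delta(v-\bar v)|\leq Cr^{-\sigma}$ by \eqref{bounds}. The interior gradient estimate for Poisson's equation, in balls of radius $r^{\sigma/2}$, gives $|\nabla(v-\bar v)|\leq Cr^{-\sigma/2}$. Averaging \eqref{F} we find
$$a(\bar v)\bar v''+|\bar v'|^q-1=O(r^{-\delta_0}).$$
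For $r$ large, $\bar v''>0$ wherever $\bar v'=\frac12$. As $\bar v\sim r$, it follows that $\bar v'>\frac12$ eventually, and \eqref{ode} gives the first assertion.\smallskip

\noindent{\it Step 2: Differences of solutions.} Let $v_1,v_2\in\CB$. By Step 1 and the mean value theorem, $\psi=v_1-v_2$ solves $\CA\psi=0$, where
\begin{equation}\label{Aop}
\CA=\Delta+B\cdot\nabla+Q,\qquad B=\tfrac q\kappa r^{-\sigma}(\hat x+o(1)),\qquad Q=O(r^{-1-\sigma-\delta_0}).
\end{equation}
For $k>0$ we have $\CA r^{-k}=-\frac{kq}\kappa r^{-k-1-\sigma}(1+o(1))$. Thus, for some $R_2\geq1$,
\begin{equation}\label{Abar}
\CA r^{-\delta}<-|Q|,\qquad\CA\omega<0,\qquad\CA r^{-2}<0\qquad\text{for }r\geq R_2.
\end{equation}
Since $\omega$ is a positive supersolution, $\CA$ satisfies the maximum principle in annuli contained in $\{r\geq R_2\}$.

Take $\psi=v-V$ and $C_2=\max_{\partial B_{R_2}}|\psi|$. By \eqref{Abar}, $1-(R_2/r)^\delta$ is a subsolution. So if $\psi\geq s>0$ on some sphere $\partial B_R$ with $R>2R_2$, then
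$$\psi\geq s\big(1-(R_2/r)^\delta\big)-C_2\omega\quad\text{for }R_2\leq r\leq R.$$
At $r=2R_2$ this bounds $s$ independently of $R$. Hence $\min_{\partial B_R}\psi\leq C$, and likewise $\max_{\partial B_R}\psi\geq-C$. As the oscillation of $\psi$ on spheres is bounded, so is $\psi$.
\end{proof}

\begin{lemma}\label{comp}
Let $v_1,v_2\in\CB$ be ground states with $v_1,v_2\geq L_0$. If $\limsup_{|x|\to\infty}(v_1-v_2)\leq0$, then $v_1\leq v_2$ in $\R^N$.
\end{lemma}

\begin{proof}
By \eqref{Abar}, $v_1-v_2\leq\eta\omega+Cr^{-2}$ for $r\geq R_2$ and all $\eta>0$, with $C$ independent of $\eta$. Hence $\limsup_{|x|\to\infty}(v_1^2-v_2^2)\leq0$. If the conclusion fails, $v_1^2-v_2^2$ has a positive maximum. At that point $v_1\nabla v_1=v_2\nabla v_2=:\xi$, and $|\xi|\leq2v_2$ by Lemma \ref{lip}-(ii). By \eqref{F}, $\frac12\Delta(v_i^2)=\Gamma(v_i)$ there, with
$$\Gamma(s)=\kappa^{-1}\big(s^{1-\sigma}-|\xi|^qs^{1-\sigma-q}\big)+(b+1)|\xi|^2s^{-2}.$$
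For $s\geq v_2$, \eqref{L0} gives $\Gamma'(s)\geq\kappa^{-1}(1-\sigma)s^{-\sigma}-8(b+1)s^{-1}>0$. So $\Delta(v_1^2-v_2^2)>0$ at a maximum, which is absurd.
\end{proof}

\subsection{Reduction to a linear problem}

Let $\beta(r)$ be a smooth function which vanishes near $0$ and equals $q(V')^{q-1}/a(V)-2bV'/V$ for $r$ large. For such $r$ we have $G_\xi(V,\nabla V)=\beta\hat x$, and $\beta\sim\frac q\kappa r^{-\sigma}$. Set $\CA_0=\Delta+\beta\partial_r$. The next lemma is of the same kind as the classical results on harmonic functions on rotationally symmetric manifolds, see \cite{Ma}.

\begin{lemma}\label{lin}
There is a linear bijection $f\mapsto H_f$ from $L^\infty(S^{N-1})$ onto the bounded solutions of $\CA_0H=0$ in $\R^N$, such that $\operatorname{ess\,inf}f\leq H_f\leq\operatorname{ess\,sup}f$ and $H_f(r\,\cdot)\to f$ in $L^2(S^{N-1})$ as $r\to\infty$. The convergence is uniform if $f$ is continuous.
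\end{lemma}

\begin{proof}
Let $\varrho=r^{N-1}\exp\int_0^r\beta$. For $k\geq0$ let $\varphi_k$ be the solution of
$$(\varrho\varphi')'=k(k+N-2)r^{-2}\varrho\varphi$$
equal to $r^k$ near $0$. It is positive and nondecreasing. By l'Hospital's rule $\int_1^r\varrho s^{-2}ds\sim\frac\kappa q\varrho r^{\sigma-2}$, hence $\varphi_k'/\varphi_k\leq C_kr^{\sigma-2}$ for $r$ large. Since $\sigma<1$, $\varphi_k$ is bounded, and we renormalise it by $\varphi_k(\infty)=1$.

If $f=\sum f_k$ is the expansion of $f$ in spherical harmonics, put $H_f=\sum\varphi_k(r)f_k$. Then $\|H_f(r\,\cdot)\|_{L^2}\leq\|f\|_{L^2}$ and $H_f(r\,\cdot)\to f$ in $L^2$. For a finite sum, $H_f$ is a solution, the convergence is uniform, and the maximum principle gives the bounds. Any $f\in L^\infty$ is an $L^2$ limit of finite sums with the same bounds, and a uniform limit if $f$ is continuous. With interior estimates, this proves the stated properties in general.

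Conversely, the component of degree $k$ of a bounded solution $H$ has the form $\varphi_k(r)f_k$. Letting $r\to\infty$ in Parseval's identity gives $f=\sum f_k\in L^2$. Then $H=H_f$, and $f$ is bounded because it is the $L^2$ limit of $H(r\,\cdot)$.
\end{proof}

\begin{lemma}\label{close}
For $A\geq1$ and $\eta\in(0,1)$ there exists $R_\eta=R_\eta(A)$ with the following property. Let $\CF[v]=0$ and $\CA_0H=0$ in an annulus $R_\eta<r<R$, with $v$ and $H$ continuous up to the boundary. If $|v-V|\leq A$, $|H|\leq A$, and $v-V=H$ on $\partial B_R$, then
$$|v-V-H|\leq\eta+2AR_\eta r^{-1}\quad\text{in the annulus}.$$
\end{lemma}

\begin{proof}
Recall that $q<2$ and $V'=1+O(r^{\sigma-1})$. For $r$ large, all $\xi\in\R^N$ and $|s-V|\leq A$, we thus have
$$|G(V,\nabla V+\xi)-G(V,\nabla V)-\beta\hat x\cdot\xi|\leq Cr^{-\sigma}|\xi|^2,$$
$$|G_s(s,\nabla V+\xi)|\leq Cr^{-1-\sigma}(|\xi|+|\xi|^2)+Cr^{-2}.$$
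Therefore $\psi=v-V$ satisfies $|\CA_0\psi|\leq C_A(r^{-\sigma}|\nabla\psi|^2+r^{-2})$. Let $\chi=\psi^2-A^2-r^{-\delta}$ and $\theta=\eta/(A^2+1)$, so that $-\eta\leq\theta\chi\leq0$. Since $1+\sigma+\delta<2$, we can choose $R_\eta$ so large that, for $r\geq R_\eta$, $\CA_0r^{-1}\leq0$ and
$$\CA_0\chi\geq2|\nabla\psi|^2-2A|\CA_0\psi|+cr^{-1-\sigma-\delta}\geq\theta^{-1}|\CA_0\psi|.$$
The two functions $\pm(\psi-H)+\theta\chi-2AR_\eta r^{-1}$ are then subsolutions for $\CA_0$. They are nonpositive on the boundary, hence in the annulus.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

{\it Step 1: Existence of the trace.} Let $v\in\CB$. By Lemma \ref{bdd}, $|v-V|\leq A$ near infinity. Let $H^R$ solve $\CA_0H^R=0$ in $B_R$ with $H^R=v-V$ on $\partial B_R$. Then $|H^R|\leq A$. Along a sequence $R\to\infty$, $H^R$ converges to a bounded entire solution, which is some $H_f$. Applying Lemma \ref{close} to $H^R$ and passing to the limit, we obtain
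\begin{equation}\label{unif}
v(x)-V(|x|)-H_f(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
With Lemma \ref{lin}, this proves (1).\smallskip

\noindent{\it Step 2: Order and injectivity.} Let $v_1,v_2\geq V$ be ground states in $\CB$, with traces $f_1,f_2\geq0$. Clearly $v_1\leq v_2$ implies $f_1\leq f_2$. If $f_1\leq f_2$, then $H_{f_1}\leq H_{f_2}$, and \eqref{unif} and Lemma \ref{comp} give $v_1\leq v_2$.\smallskip

\noindent{\it Step 3: Large supersolutions.} For $T$ large let $y(r)=T\delta r^{-1-\delta}$, and let $r_T$ be the largest root of $y=V'$. Since $V'<2$, $r_T\to\infty$ as $T\to\infty$. Define $\overline v=V+T\omega$ for $r\geq r_T$, and $\overline v=\overline v(r_T)$ for $r\leq r_T$. Then $\overline v\in C^{1,1}_{loc}$, $T\leq\overline v-V\leq C_T$, and $\CF[\overline v]=-1$ in $B_{r_T}$. For $r>r_T$ we have $\overline v'=V'-y>0$, $T\omega\leq Cr^{1+\delta}y$ and $\overline v\leq Cr^{1+\delta}$, with $C$ independent of $T$. Moreover
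\begin{align*}
\CF[\overline v]={}&\big(a(\overline v)-a(V)\big)\Delta V+a(\overline v)T\Delta\omega+\big(d(V)(V')^2-d(\overline v)(\overline v')^2\big)\\
&+\big((\overline v')^q-(V')^q\big).
\end{align*}
Since $\Delta V=O(r^{-1})$ and $|T\Delta\omega|\leq Cy/r$, each of the first three terms is at most $Cr^{\sigma+\delta-1}y$. The last one is at most $-(V')^{q-1}y\leq-y/2$. So $\overline v$ is a supersolution for $T$ large.\smallskip

\noindent{\it Step 4: End of the proof.} Let $0\leq f\in L^\infty(S^{N-1})$ and take $T\geq\|f\|_\infty$ large. We apply Lemma \ref{perron} with the barriers $V\leq\overline v$ and with $\varphi_R=V+H_f$. Lemma \ref{close} applies to $v_R$ and $H_f$, with a constant $A$ independent of $R$. Hence the limit $v\geq V$ satisfies \eqref{unif}. It is a ground state in $\CB$ with trace $f$.\qed

\section{Symmetry and convexity of global solutions}

\subsection{Proof of Theorem \ref{D}}

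Assume $\osc_rv\to0$, so that $v\in\CB$. We use the method of moving planes, with a positive supersolution as a weight, in the manner of Chen and Li \cite{CL}. For $\lambda>0$ let $x^\lambda$ be the reflection of $x$ in the plane $\{x_1=\lambda\}$, and set
$$\psi_\lambda(x)=v(x^\lambda)-v(x)\quad\text{in }\Sigma_\lambda=\{x_1>\lambda\}.$$
By \eqref{F}, $v$ has no local maximum. Since $|x^\lambda|\leq|x|$, it follows that $\psi_\lambda(x)\leq\osc_{|x|}v$.

For $0<s\leq1$, the mean value theorem and Lemma \ref{bdd} give $\CF[v+s\omega]=s\,a(v+s\omega)\CA\omega$, with an operator $\CA$ satisfying \eqref{Aop} uniformly in $s$. So there is $R_3$ such that, for $r\geq R_3$, we have $\osc_rv\leq1$ and $\CF[v+s\omega]<0$ for all $s\in(0,1]$.

If $\psi_\lambda$ is positive somewhere, $\psi_\lambda/\omega$ attains a positive maximum $s$ at some $x\in\Sigma_\lambda$. There $v+s\omega$ touches the reflected solution from above, so $\CF[v+s\omega](x)\geq0$. Consequently
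\begin{equation}\label{loc}
\text{any positive maximum of }\psi_\lambda/\omega\text{ is attained in }B_{R_3}.
\end{equation}
In particular $\psi_\lambda\leq0$ for $\lambda\geq R_3$. Let $\lambda_0$ be the infimum of the $\lambda>0$ such that $\psi_{\lambda'}\leq0$ for all $\lambda'\geq\lambda$, and suppose $\lambda_0>0$. Then $\psi_{\lambda_0}\leq0$, and $\psi_{\lambda_0}(t,0,\dots,0)\to-2\lambda_0$ as $t\to\infty$ by Lemma \ref{bdd}. The function $\psi_{\lambda_0}$ solves a linear equation with locally bounded coefficients. By the strong maximum principle and Hopf's lemma, $\psi_{\lambda_0}<0$ in $\Sigma_{\lambda_0}$ and $\nabla\psi_{\lambda_0}\neq0$ on $\partial\Sigma_{\lambda_0}$.

On the other hand there are $\lambda_n\uparrow\lambda_0$ for which $\psi_{\lambda_n}/\omega$ has a positive maximum. By \eqref{loc} the maximum points accumulate at a point of $\overline\Sigma_{\lambda_0}$, where $\psi_{\lambda_0}=0$ and $\nabla\psi_{\lambda_0}=0$. This is a contradiction. Thus $\lambda_0=0$, and since the direction is arbitrary, $v$ is radial. The converse is obvious.

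By Lemma \ref{bdd}, replacing $v\in\CB$ by $v(\cdot+x_0)$ preserves $\CB$ and adds $x_0\cdot\theta$ to the trace. By Theorem \ref{C}-(1), the trace is constant if and only if $\osc_rv\to0$. The second assertion follows.\qed

\subsection{Proof of Theorem \ref{E}}

Here $\sigma=q-1$, and $w=e^{-u}=c_1v^q$ for some $c_1>0$. The function $j(\zeta)=M|\zeta|^q-|\zeta|^2$ is $C^1$, and it is convex in a ball $\{|\zeta|\leq\zeta_0\}$ because $q<2$. We choose $u_0$ so that $u\leq u_0$ means $v\geq\max\{L_0,2q/\zeta_0\}$. By Lemma \ref{lip}-(ii), $|\nabla w|/w\leq2q/v\leq\zeta_0$. Equation \eqref{eq} becomes
$$\Delta w+F(w,\nabla w)=1,\qquad F(s,\xi)=s\,j(\xi/s).$$
The function $F$ is convex in the cone $\{s>0,\ |\xi|\leq\zeta_0s\}$. With $\zeta=\nabla w/w$ we have $F_s=j(\zeta)-\zeta\cdot\nabla j(\zeta)\leq0$ and $|F_\xi|=|\nabla j(\zeta)|\leq Cv^{-\sigma}$.

Fix $\nu\in S^{N-1}$. By convexity, $\phi_t=t^{-2}\big(w(\cdot+t\nu)+w(\cdot-t\nu)-2w\big)$ satisfies $\Delta\phi_t+F_\xi\cdot\nabla\phi_t+F_s\phi_t\leq0$. Letting $t\to0$, the function
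$$\phi=w_{\nu\nu}=c_1q\big(v^\sigma v_{\nu\nu}+\sigma v^{\sigma-1}v_\nu^2\big)$$
satisfies, in the viscosity sense,
\begin{equation}\label{visc}
\Delta\phi\leq Cv^{-\sigma}|\nabla\phi|\quad\text{in }\{\phi<0\}.
\end{equation}
It is bounded by Lemma \ref{lip}-(ii). Suppose that $m=\inf\phi<0$ and let $\phi(x_n)\to m$. Up to a subsequence there are two possibilities.

\noindent - Either $v(x_n)$ is bounded. Then $v(x_n+\cdot)$ converges in $C^2_{loc}$ to an entire solution with the same lower bound, for which $\phi$ attains its minimum $m$. By \eqref{visc} and the strong maximum principle, $w_{\nu\nu}\equiv m<0$ for this solution. This contradicts $w>0$.

\noindent - Or $v(x_n)\to\infty$. Then the solutions $\hat v_n$ of \eqref{resc} centred at $x_n$, for which $\tau\to0$, converge in $C^2_{loc}(\R^N)$ to a function $\hat v$ with $|\nabla\hat v|\leq2$. The functions $y\mapsto\phi(x_n+v(x_n)^\sigma y)$ converge locally uniformly to $\hat\phi=c_1q\,\hat v_{\nu\nu}$. This limit attains its minimum $m$ at $0$, and by \eqref{visc} it satisfies $\Delta\hat\phi\leq C|\nabla\hat\phi|$ where it is negative. Hence $\hat v_{\nu\nu}$ is a negative constant, which contradicts $|\nabla\hat v|\leq2$.

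Therefore $w_{\nu\nu}\geq0$ for every $\nu$.\qed

\begin{thebibliography}{99}

\bibitem{BV1} Bidaut-V\'eron M.F., V\'eron L., {\it Local behaviour of the solutions of the Chipot-Weissler equation}. Calc. Var. Partial Differential Equations {\bf 62} (2023), paper No. 241.

\bibitem{BV2} Bidaut-V\'eron M.F., V\'eron L., {\it Singularities and asymptotics of solutions of the Chandrasekhar-Hamilton-Jacobi equation}. arXiv:2506.01136.

\bibitem{BV3} Bidaut-V\'eron M.F., V\'eron L., {\it A dynamical system approach to the Chandrasekhar-Hamilton-Jacobi equation}. C. R. Math. {\bf 363} (2025), 1177-1217.

\bibitem{BMP} Boccardo L., Murat F., Puel J.-P., {\it R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 11} (1984), 213-235.

\bibitem{Ca} Caffarelli L.A., {\it The obstacle problem revisited}. J. Fourier Anal. Appl. {\bf 4} (1998), 383-402.

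\bibitem{CL} Chen W., Li C., {\it Classification of solutions of some nonlinear elliptic equations}. Duke Math. J. {\bf 63} (1991), 615-622.

\bibitem{CW} Chipot M., Weissler F., {\it Some blowup results for a nonlinear parabolic equation with a gradient term}. SIAM J. Math. Anal. {\bf 20} (1989), 886-907.

\bibitem{LU} Ladyzhenskaya O.A., Ural'tseva N.N., {\it Linear and Quasilinear Elliptic Equations}. Academic Press, New York (1968).

\bibitem{Ma} March P., {\it Brownian motion and harmonic functions on rotationally symmetric manifolds}. Ann. Probab. {\bf 14} (1986), 793-801.

\bibitem{MRR} Monneau R., Roquejoffre J.-M., Roussier-Michon V., {\it Travelling graphs for the forced mean curvature motion in an arbitrary space dimension}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 46} (2013), 217-248; arXiv:1107.0896.

\bibitem{SZ} Serrin J., Zou H., {\it Existence and non-existence results for ground states of quasilinear elliptic equations}. Arch. Ration. Mech. Anal. {\bf 121} (1992), 101-130.

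\bibitem{So} Souplet P., {\it Recent results and open problems on parabolic equations with gradient nonlinearities}. Electron. J. Differential Equations {\bf 2001}, No. 20, 1-19.

\end{thebibliography}
\end{document}
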